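# Sharp regularity of the nonlinearity for local well-posedness of $u_t+n(u)_x+Lu_x=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Pei proved local well-posedness of this equation in $H^s$, $s>3/2$, when $n\in H^{s+2}_{\rm loc}$. We show that $n\in H^{s+1}_{\rm loc}$ suffices for every symmetric Fourier multiplier $L$, and that this is optimal for the class. If $L$ is elliptic of order $\alpha>0$, much less is needed. For $s$ above an explicit threshold, well-posedness holds if and only if $n\in H^{s-\alpha}_{\rm loc}$. All results hold on the line and on the circle.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb T\}$. We study real solutions of
$$u_t+n(u)_x+Lu_x=0,\qquad x\in\mathbb F, \tag{1}$$
where $L$ is the Fourier multiplier with a real, even, measurable symbol $m$. Put $\omega(\xi)=\xi m(\xi)$ and $W(t)=e^{-it\omega(D)}$. This is a strongly continuous unitary group on every Sobolev space.

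For $s>3/2$, an *$H^s$-solution* is a bounded, weakly continuous $u:[0,T]\to H^s(\mathbb F)$ with
$$u(t)=W(t)u(0)-\int_0^tW(t-t')\,\partial_xn(u(t'))\,dt'.$$
For $n\in C^1$ and polynomially bounded $m$, this is equivalent to (1) in distributions. We use the distributional formulation when $n$ is only continuous.

We call (1) *well-posed in $H^s$* if the following hold.

- $H^s$-solutions are determined by their initial data.
- For each $\rho>0$ there is $T>0$ such that all data with $\|u_0\|_{H^s}\le\rho$ have a solution in $C([0,T];H^s)$, and this solution depends continuously on $u_0$.

Maximal solutions are then obtained by the usual continuation.

### Previous results

For general symbols, the best result I know is that of Ehrnström and Pei [EP]. It gives well-posedness for $s>3/2$, polynomially bounded $m$ and $n\in H^{s+2}_{\rm loc}$. For $n=|u|^p$ with $p\notin 2\mathbb N$, this requires $p>3$ and $s<p-3/2$.

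For particular symbols there are results at low regularity. Cascaval [C] treats $m=|\xi|^\alpha$, $\alpha\ge1$, in $H^{\max(\alpha,3/2+)}$ with $n\in C^{\alpha+1}$. Hu and Li [HL] treat periodic KdV-type equations, and Molinet and Tanaka [MT] treat analytic $n$ below $s=3/2$.

For the KdV symbol and powers $1<p<2$, well-posedness is known in weighted spaces of data that never vanish [LMP, FRRSY]. Cardoso, Natali and Pastor [CNP] prove global solvability of the periodic Schamel equation ($p=3/2$) by compactness.

Pineau and Taylor [PT] found the highest Sobolev regularity allowed by a rough power nonlinearity for the nonlinear Schrödinger and heat equations. They predicted similar thresholds for other dispersion relations and for derivative nonlinearities, to which their proof does not directly apply.

### New results

**Theorem A.** *Let $s>3/2$ and $n\in H^{s+1}_{\rm loc}(\mathbb R)$. Then (1) is well-posed in $H^s(\mathbb F)$ for every real, even, measurable $m$. If $|m(\xi)|\lesssim(1+|\xi|)^l$, the solution map is also continuous into $C^1([0,T];H^{s-\max(1,l+1)})$.*

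Call $m$ *elliptic of order $\alpha>0$* if $|m(\xi)|\lesssim(1+|\xi|)^\alpha$ for all $\xi$, and one of $\pm m$ is $\gtrsim|\xi|^\alpha$ for all large $|\xi|$. No smoothness of $m$ is required. Examples are KdV ($\alpha=2$), Benjamin–Ono ($\alpha=1$) and the capillary Whitham equation ($\alpha=1/2$).

**Theorem B.** *Let $m$ be elliptic of order $\alpha>0$, let $s>3/2$, and let $n\in H^r_{\rm loc}(\mathbb R)$ with*
$$r\ge s-\alpha,\qquad r\ge\frac{s+1}{1+\alpha},\qquad r>\frac32+\frac1{\min(1+\alpha,\;s-\frac12)}. \tag{2}$$
*Then (1) is well-posed in $H^s(\mathbb F)$. The solution map is also continuous into $C^1([0,T];H^{s-1-\alpha})$.*

The last bound in (2) is below $5/2$, so $n'$ need not be Lipschitz.

**Theorem C.** *Let $n$ be continuous and $s>3/2$. Suppose that either*

- *$m=0$ and $r_*=s+1$, or*
- *$|m(\xi)|\lesssim(1+|\xi|)^\alpha$ with $0\le\alpha<s-\frac12$, and $r_*=s-\alpha$.*

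*If $n\notin H^{r_*}_{\rm loc}$, then some $u_0\in C_c^\infty(\mathbb F)$ has no $H^s$-solution on any interval $[0,T]$, $T>0$.*

**Corollary D.** *Let $n$ be continuous and $s>3/2$.*

1. *Equation (1) is well-posed in $H^s$ for all polynomially bounded $m$ if and only if $n\in H^{s+1}_{\rm loc}$.*
2. *Let $m$ be elliptic of order $\alpha$, and let $s\ge1+\alpha+\frac1\alpha$ and $s>\frac32+\alpha+\frac1{1+\alpha}$. Then (1) is well-posed in $H^s$ if and only if $n\in H^{s-\alpha}_{\rm loc}$.*
3. *Let $m$ be elliptic of order $\alpha\ge1$. Let $n=\pm|u|^p$ or $\pm|u|^{p-1}u$ be non-polynomial, with $p>1+\frac1{1+\alpha}$, and let $s>\frac12+\frac1{p-1}$. Then (1) is well-posed in $H^s$ if and only if $s<p+\alpha+\frac12$.*

For generalized KdV with $s>23/6$, the exact condition is therefore $n\in H^{s-2}_{\rm loc}$, four derivatives fewer than in [EP]. The Schamel equation $u_t+(|u|^{3/2})_x+u_{xxx}=0$ is well-posed in $H^s$ for $5/2<s<4$, with no condition on the zeros or decay of the data. Existence fails for $s\ge4$.

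I do not claim that the last two conditions in (2) are necessary, or that Theorem A is optimal for each individual symbol. The range $s\le3/2$ is not considered.

### Method

The main tool is a sharp paralinearization estimate, in the sense of Bony and Meyer, for $n\in H^r$ (Lemma 1). For Theorem A we apply it in $x$. For Theorem B we apply it in $t$, together with an energy identity for the part of $u$ at time frequency $N^{1+\alpha}$. That identity needs no spatial regularity of $n'(u)$.

Several ideas are borrowed. The use of Rolle's theorem and $p$-variation comes from the theory of composition operators [BLS, BMS]. Trading space derivatives for time derivatives goes back to Kato and Tsutsumi and is developed in [PT]. Frequency-dependent smoothing in time is in the spirit of [CDS]. Frequency envelopes are due to Tao [T].

## 2. A linearization estimate

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb F)$. The letters $N,K$ range over $1,2,4,\dots$. Let $P_1$ be the Fourier projection to $|\xi|\le1$, and $P_N$, $N\ge2$, the projection to $N/2<|\xi|\le N$.

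Fix $s,r>3/2$. Put $d=\lfloor s\rfloor+1$ and fix an integer $M>dr$. Then $M\ge d+1>s+1$. A *test kernel* is a real $\varphi\in C_c^\infty(0,1)$ with $\int\tau^j\varphi(\tau)\,d\tau=0$ for $0\le j<M$. Define
$$\varphi_hv(t)=\int\varphi(\tau)v(t+h\tau)\,d\tau,\qquad R^\varphi_hv=\varphi_h[n(v)]-n'(v)\,\varphi_hv .$$
The derivative $\varphi'$ is again a test kernel, and $h\,\partial_t\varphi_hv=-\varphi'_hv$, where $\varphi'_h=(\varphi')_h$.

With $\hat\varphi(\xi)=\int\varphi(\tau)e^{-i\xi\tau}d\tau$ we have $|\hat\varphi(\xi)|\lesssim\min(|\xi|^M,|\xi|^{-1})$. We also fix a test kernel $\psi$ that is the $M$-th derivative of a nonzero, nonnegative bump supported in $(0,\epsilon_0)$. Then
$$|\hat\psi(\xi)|\gtrsim|\xi|^M\qquad\text{for }|\xi|\le1/\epsilon_0. \tag{3}$$
We take $\epsilon_0\le1$. For Theorem B we also require $\epsilon_0|\omega(\xi)|\le|\xi|^{1+\alpha}$ for $|\xi|\ge1$.

**Lemma 1.** *Let $n\in H^r(\mathbb R)$, with $n'$ Hölder continuous of exponent $\theta\in(0,1]$. Let $0<\kappa\le1$, $0<\sigma\le s$ and $0<\gamma<\kappa(r-\frac32)$. There is a bounded function $c(h)$ on $(0,1]$, square summable along every geometric sequence tending to $0$, with the following property.*

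*Let $J$ be a closed interval with $1\le|J|\le\infty$. Let $\Lambda$ range over $1,\lambda,\lambda^2,\dots$, where $\lambda\ge2$. Suppose $v=\sum_\Lambda v_\Lambda$ with real $v_\Lambda\in C^{d+1}(J)$ and*
$$\|v_\Lambda^{(j)}\|_{L^\infty(J)}\le A_\Lambda\Lambda^{j-\kappa},\qquad\|v_\Lambda^{(j)}\|_{L^2(J)}\le B_\Lambda\Lambda^{j-\sigma}\qquad(0\le j\le d+1),$$
*where $\sum A_\Lambda\le A$ and $\sup B_\Lambda\le B$. Put $J_h=\{t:[t,t+h]\subset J\}$. Then for $0<h\le1$,*
$$\|R_h^\varphi v\|_{L^2(J_h)}\lesssim h^{\sigma+\kappa\theta}\sum_\Lambda\min\big(h\Lambda,(h\Lambda)^{-\sigma}\big)B_\Lambda+B\big(h^{\sigma+\gamma}+h^rc(h)\big).$$
*The constant depends only on $A$, $n$, $\varphi$ and the exponents.*

*Proof.* **Step 1: reduction to polynomials.** Let $w=\sum_{\Lambda\le1/h}v_\Lambda$ and
$$p_t(\tau)=\sum_{j=0}^de_j\tau^j,\qquad e_j=\frac{h^jw^{(j)}(t)}{j!},\qquad I(t)=\int\varphi(\tau)\,n(p_t(\tau))\,d\tau .$$
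We have $\|v-w\|_\infty\le Ah^\kappa$ and $h^j\|w^{(j)}\|_\infty\le Ah^\kappa$ for $1\le j\le d+1$. So $v(t+h\tau)$ and $p_t(\tau)$ lie within $O(h^\kappa)$ of $v(t)$. On that range, $y\mapsto n(y)-n'(v(t))y$ has Lipschitz constant $O(h^{\kappa\theta})$. Since $\int\varphi\,p_t=0$,
$$|R_h^\varphi v(t)-I(t)|\lesssim h^{\kappa\theta}\int_0^1|v(t+h\tau)-p_t(\tau)|\,d\tau .$$
By Taylor's formula, the $L^2(J_h)$ norm of the right side is at most $h^{\kappa\theta}(\|v-w\|_2+h^{d+1}\|w^{(d+1)}\|_2)$. This is bounded by the first term in the lemma, because $d+1-\sigma\ge1$. It remains to estimate $I$.

**Step 2: a pointwise bound for $I$.** For $\ell\in2^{\mathbb Z}$ write $n=n_\ell+n^\ell$, where $n_\ell$ contains the frequencies $|\xi|\le1/\ell$. Put $k=\lfloor r\rfloor+1$ and
$$g_\ell=\ell^k|n_\ell^{(k)}|+|n^\ell|,\qquad O_\ell(y)=\frac1{2\ell}\int_{y-\ell}^{y+\ell}g_\ell .$$
Cauchy–Schwarz and Plancherel give
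$$\|g_\ell\|_\infty\lesssim\ell^{r-1/2},\qquad\sum_\ell\ell^{-2r}\|g_\ell\|_2^2<\infty .$$
Let $S$ be the Taylor polynomial of $n_\ell$ at $e_0$ of degree $k-1$. Then
$$|n(y)-S(y)|\le g_\ell(y)+2O_\ell(e_0)\qquad\text{for }|y-e_0|\le\ell .$$
Since $S\circ p_t$ has degree less than $M$, we may replace $n$ by $n-S$ in $I(t)$.

Let $E(t)=\sum_{j=2}^d|e_j|$. There are two cases.

- If $|e_1|\le2dE$, choose $\ell\approx E$ with $\ell\ge|e_1|+E$. This gives $|I|\lesssim E^{r-1/2}$. (If $E=0$, then $I=0$.)
- If $|e_1|>2dE$, then $|p_t'|\ge|e_1|/2$ on $[0,1]$. Choose $\ell\in[2|e_1|,4|e_1|)$ and substitute $y=p_t(\tau)$. This gives $|I|\lesssim O_\ell(e_0)$.

Put $\delta=\frac12(\kappa(r-\frac32)-\gamma)>0$ and
$$G=\sum_\ell\min\Big(\frac\ell h,\frac h\ell\Big)^\delta\ell^{-r}O_\ell,\qquad c_0(h)=\sum_\ell\min\Big(\frac\ell h,\frac h\ell\Big)^\delta\ell^{-r}\|g_\ell\|_2 .$$
Then $\|G\|_2\le c_0(h)$. By Schur's test, $c(h)=c_0(h)+h^{r-1}$ has the required summability. In the second case above, $\ell/h\approx|w'(t)|$. So in both cases
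$$|I|\lesssim E^{r-1/2}+h^r\sum_\pm|w'|^{r\pm\delta}\,G(w). \tag{4}$$

**Step 3: the first term of (4).** For $q\ge1$, Hölder's inequality gives
$$\|v_\Lambda^{(j)}\|_{2q}\lesssim B^{1/q}\Lambda^{j-(\sigma+\kappa(q-1))/q}. \tag{5}$$
Take $q=r-\frac12$ and $\nu=\min(\sigma+\gamma,2q)$, so that $\nu<\sigma+\kappa(q-1)$. For $j\ge2$ and $h\Lambda\le1$ we have $(h\Lambda)^j\le(h\Lambda)^{\nu/q}$. Summing (5) gives $h^j\|w^{(j)}\|_{2q}\lesssim B^{1/q}h^{\nu/q}$. Hence
$$\|E^{r-1/2}\|_2\lesssim B(h^{\sigma+\gamma}+h^{2r-1}).$$

**Step 4: the second term of (4).** Now take $q=r\pm\delta-\frac12>1$. By the area formula,
$$\int_J|w'|^{2q+1}G(w)^2\,dt=\int_{\mathbb R}G(y)^2\sum_{w(t)=y}|w'(t)|^{2q}\,dy. \tag{6}$$
For $g\in C^1(J)$ and $[t,t']\subset J$,
$$|g(t)-g(t')|^{2q}\lesssim\Lambda\int_t^{t'}\big(|g|^{2q}+|\Lambda^{-1}g'|^{2q}\big).$$
If $t'-t\le1/\Lambda$, this is Hölder's inequality. Otherwise it follows from the Sobolev inequality on intervals of length $1/\Lambda$. That inequality also bounds $\sup_J|g|^{2q}$ by the same expression integrated over $J$.

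Let $t_1<\dots<t_i<\dots$ be finitely many points with $w(t_i)=y$. By Rolle's theorem, $w'(t_i')=0$ for some $t_i'\in(t_i,t_{i+1})$. So, except at the last point, $w'(t_i)=w'(t_i)-w'(t_i')$, and the intervals $[t_i,t_i']$ are disjoint. Apply the two bounds above to $g=v_\Lambda'$, and use Minkowski's inequality and (5):
$$\Big(\sum_i|w'(t_i)|^{2q}\Big)^{\frac1{2q}}\lesssim\sum_{\Lambda\le1/h}\Lambda^{\frac1{2q}}\big(\|v_\Lambda'\|_{2q}+\Lambda^{-1}\|v_\Lambda''\|_{2q}\big)\lesssim B^{\frac1q}\sum_{\Lambda\le1/h}\Lambda^{\frac{q+1/2-\sigma-\kappa(q-1)}q}.$$
By the choice of $\delta$, we have $q+\frac12-\sigma-\kappa(q-1)\le r-\sigma-\gamma-\delta$. So the last sum is $\lesssim\max(1,h^{\sigma+\gamma-r})^{1/q}$. Then (6) gives
$$h^r\big\||w'|^{r\pm\delta}G(w)\big\|_2\lesssim Bc_0(h)(h^r+h^{\sigma+\gamma}).$$
Since $c_0$ is bounded, the lemma follows. ∎

### Envelopes

For a nonnegative sequence $a=(a_N)$ put
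$$a_N^\sharp=\sum_K\min\Big(\frac KN,\frac NK\Big)a_K,\qquad a_N^*=\sum_K\min\Big(\frac KN,\frac NK\Big)^{1/2}a_K .$$
Then $a\le a^\sharp\le a^*$, $\|a^*\|_{\ell^2}\lesssim\|a\|_{\ell^2}$ and $(a^\sharp)^*\lesssim a^*$. Moreover $a^*$ is *slowly varying*: $a_K^*\le\max(K/N,N/K)^{1/2}a_N^*$.

Set $\beta=1$ and $r=s+1$ for Theorem A, and $\beta=1+\alpha$ for Theorem B. We will use Lemma 1 with only finitely many choices of exponents, all determined by $s,r,\beta$. So we can fix one slowly varying sequence $(c_N)\in\ell^2$ that dominates $c(N^{-1})$ and $c(N^{-\beta})$ for all these choices. We also require $c_N\ge N^{-\delta_0}$ for a sufficiently small fixed $\delta_0>0$. This sequence depends on $n$, but not on any solution.

**Lemma 2.** *Let $n\in H^r(\mathbb R)$ with $n(0)=0$. Let $1\le\mu\le s$, $\|v\|_{H^\mu(\mathbb F)}\le A$ and $a_K=K^\mu\|P_Kv\|$. Let test kernels act in $x$. Then, with $C$ depending on $n$ and $A$:*

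(a) $\|P_Nn(v)\|\le C\big(N^{-\mu}a_N^\sharp+N^{-\min(\mu,r)}c_N\big)$.

(b) *If $\mu=s$ and $r=s+1$, then* $\|R^\varphi_{1/N}v\|\le CN^{-s-1}(a_N^\sharp+c_N)$.

*Proof.* Apply Lemma 1 to $v=\sum P_Kv$ on $J=\mathbb R$ or $J=[0,4\pi]$, with $\sigma=\mu$ and $B_K\approx a_K$. Bernstein's inequality gives $\|\partial_x^jP_Kv\|_\infty\lesssim AK^{j+1/2-\mu}$.

For (b), take $\kappa=\theta=1$ and $1<\gamma<s-\frac12$.

For (a), take $\kappa=1/4$ and small $\theta,\gamma$. This gives $\|R_{1/N}^\psi v\|\le CN^{-\min(\mu,r)}c_N$. The bound on $\hat\psi$ gives
$$\|\psi_{1/N}v\|\lesssim N^{-\mu}a_N^\sharp. \tag{7}$$
For $N\ge2$, (3) gives $\|P_Nn(v)\|\lesssim\|\psi_{1/N}n(v)\|$, and (a) follows. For $N=1$, use $\|n(v)\|\le\|n'\|_\infty\|v\|$. ∎

The map $v\mapsto n(v)$ is Lipschitz on $L^2$, and (a) gives uniformly small frequency tails along sequences converging in $H^s$. Hence it is continuous from $H^s$ to $H^{\min(s,r)}$. The $C^1$ assertions in Theorems A and B therefore follow from well-posedness and the equation.

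## 3. Reduction to two estimates, and proof of Theorem A

Assume for now that $n\in H^r(\mathbb R)$ and $n(0)=0$. From here on, $C_0$ denotes constants depending only on $s,r,m$ and the kernels. Constants $C$ may also depend on $n$ and on a given bound $A$. Neither kind depends on $T\le1$, on $N$, or on the truncation below.

Let $\Pi=P_{\le K}$ for some $K$. The Galerkin problem
$$u_t+\partial_x(Lu+\Pi n(u))=0,\qquad u(0)=\Pi u_0 \tag{8}$$
is a globally Lipschitz ODE for $W(-t)u$ in $\Pi L^2$, so it has a global solution. Put
$$a_N=N^s\|P_Nu_0\|,\qquad y_N=N^s\sup_{[0,T]}\|P_Nu\|,\qquad e_N(T)=\min(1,\sqrt TN^\beta)\,c_N .$$

**Proposition 3.** *Assume the hypotheses of Theorem A or Theorem B. For all $A,\epsilon>0$ there are $C$ and $T_0\in(0,1]$ such that the following hold for $T\le T_0$.*

(i) *If a solution of (8) satisfies $\sup_{[0,T]}\|u\|_{H^s}\le A$, then*
$$y_N\le C_0a_N^\sharp+\epsilon y_N^\sharp+Ce_N(T).$$

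(ii) *Any two $H^s$-solutions $u,v$ of (1) on $[0,T]$ with $H^s$ norms at most $A$ satisfy*
$$\sup_{[0,T]}\|u-v\|\le C\|u(0)-v(0)\|.$$

### Proposition 3 implies well-posedness

Apply $*$ to (i), with $\epsilon$ a small absolute constant. Absorbing the middle term gives
$$y_N\le y_N^*\le C_0a_N^*+Ce(T)_N^*. \tag{9}$$
Thus $\sup_{[0,T]}\|u\|_{H^s}\le C_0\|u_0\|_{H^s}+C\|e(T)\|_{\ell^2}$, where we may take $C_0\ge1$. The last norm decreases to $0$ as $T\to0$.

Given $\rho$, take $A=2C_0\rho$. Then take $T\le T_0$ with $C\|e(T)\|_{\ell^2}<C_0\rho$. By continuity in time, all Galerkin solutions with $\|u_0\|_{H^s}\le\rho$ have norm less than $A$ on $[0,T]$, and they satisfy (9).

The functions $W(-t)u(t)$ are bounded in $H^s$ and uniformly Lipschitz in $L^2$. So along a subsequence of truncations, $u(t)$ converges weakly in $H^s$ for every $t$. By Rellich's theorem it converges locally uniformly in $x$, and hence $n(u(t))$ converges weakly in $H^1$. We can therefore pass to the limit in Duhamel's formula.

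The limit is an $H^s$-solution, is continuous in $L^2$, and satisfies (9). The right side of (9) is in $\ell^2$, so the limit lies in $C([0,T];H^s)$.

Uniqueness follows by iterating (ii). If a sequence of data converges in $H^s$, then the solutions converge in $C([0,T];L^2)$ by (ii). Their $H^s$ frequency tails are uniformly small by (9). This proves continuous dependence.

Finally, let $n\in H^r_{\rm loc}$. The number $A=2C_0\rho$ does not depend on $n$. So we may replace $n$ by $(n-n(0))\chi$, where $\chi\in C_c^\infty$ equals $1$ on the range of every function of $H^s$ norm at most $A$. For uniqueness, take $\chi=1$ on the ranges of the two solutions.

### Proof of Proposition 3 for Theorem A

Here $r=s+1>5/2$, so $n''$ is bounded and continuous.

(i) For $N\ge2$ let $z=\psi_{1/N}u$, with the kernel acting in $x$. Then $\Pi z=z$ and
$$\partial_x\psi_{1/N}n(u)=n'(u)z_x-NR^{\psi'}_{1/N}u .$$
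Since $W$ is unitary, Lemma 2(b) and (7) give
$$\frac d{dt}\|z\|^2=\langle n''(u)u_xz,z\rangle+2N\langle R_{1/N}^{\psi'}u,z\rangle\le CN^{-2s}(y_N^\sharp+c_N)^2 .$$
By (3) and (7), $y_N\le C_0a_N^\sharp+C\sqrt T(y_N^\sharp+c_N)$. Also $y_1\le a_1+CT$ by Duhamel's formula. This proves (i) for small $T_0$.

(ii) Put $w=u-v$ and
$$Q=\int_0^1n'(v+\tau w)\,d\tau,\qquad\text{so that}\qquad w_t+\partial_x(Lw+Qw)=0. \tag{10}$$
Then $\frac d{dt}\|w\|^2=-\langle Q_xw,w\rangle\le C\|w\|^2$ for almost every $t$, and Gronwall's inequality applies. This completes the proof of Theorem A. ∎

## 4. Linear estimates for elliptic symbols

In Sections 4 and 5, $m$ is elliptic of order $\alpha$ and $\beta=1+\alpha$. The reflection $x\mapsto-x$ changes $(m,n)$ to $(-m,-n)$, so we may assume $m>0$ at infinity.

**Kernels now act in $t$**, at the scale $h=h_N=N^{-\beta}$. We write $[\![f]\!]=\sup_t\|f(t)\|$, the supremum being over the time interval under consideration. Implicit constants in this section do not involve $n$.

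Let $b=(b_K)$ be positive and summable. We write $f\in\mathcal A(b)$ if $f=\sum_Kf_K$, where each $f_K\in C^M(\mathbb R;L^2)$ is real, has spatial spectrum in $|\xi|\le K$, and satisfies
$$[\![\partial_t^jf_K]\!]\le K^{j\beta}b_K\qquad(0\le j\le M).$$

**Lemma 4.** *Suppose $b_N\lesssim b_{2N}$. Let $f\in C(\mathbb R;L^2)$ be real, with $[\![P_Nf]\!]\lesssim b_N$ and $[\![\varphi_{h_N}f]\!]\lesssim_\varphi b_N$ for every test kernel $\varphi$. Then $f\in\mathcal A(Cb)$, where $C$ depends only on the implicit constants.*

*Proof.* Choose a real $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$ and $\int\tau^j\eta=0$ for $1\le j<M$. Then $P_{\le N}\eta_{h_N}f(t)\to f(t)$ in $L^2$. Telescoping gives $f=\sum f_K$ with
$$f_1=P_1\eta_1f,\qquad f_{2N}=P_{2N}\eta_{h_{2N}}f+P_{\le N}\varphi_{h_N}f .$$
Here $\varphi=2^\beta\eta(2^\beta\cdot)-\eta$ is a test kernel. Each time derivative falls on the kernel and costs a factor $O(N^\beta)$. ∎

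Now consider real $u,f$, continuous in time with values in $L^2$, that satisfy
$$u_t+\partial_x(Lu+f)=0. \tag{11}$$
Duhamel's formula gives
$$\|P_Nu(t)\|\le\|P_Nu(t')\|+N|t-t'|\,[\![P_Nf]\!]. \tag{12}$$
For $\xi$ in the spectral support of $P_K$, ellipticity gives
$$|\hat\varphi(h_N\omega(\xi))|\lesssim\min(K/N,N/K). \tag{13}$$

**Lemma 5.** *Let (11) hold on $[t,t+h]$, with $h=h_N$.*

(a) $\|\varphi_hu(t)-\hat\varphi(h\omega(D))u(t)\|\lesssim N^{-\alpha}[\![f]\!]$.

(b) *If $f$ is the restriction of an element of $\mathcal A(b)$, then*
$$\|\varphi_hu(t)\|\lesssim\sum_{K\le N}\Big(\frac KN\Big)^M\big(\|P_Ku(t)\|+K^{-\alpha}b_K\big)+\sum_{K>N}\big(\|P_Ku(t)\|+N^{-\alpha}b_K\big).$$

*Proof.* (a) By Duhamel's formula, the spatial Fourier transform of the difference is
$$-ih\xi\int_0^1\Big(\int_{\tau'}^1\varphi(\tau)e^{-i(\tau-\tau')h\omega(\xi)}d\tau\Big)\hat f(t+h\tau',\xi)\,d\tau' .$$
Integration by parts bounds the inner integral by $O((1+h|\omega|)^{-1})$. Moreover $h|\xi|/(1+h|\omega(\xi)|)\lesssim N^{-\alpha}$. This is clear for $|\xi|\lesssim N$ and follows from ellipticity for larger $\xi$.

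(b) Write $u=\sum u^K$, where $u^K$ solves (11) with forcing $f_K$ and $u^K(t)=P_Ku(t)$. For $K>N$, use (a).

For $K\le N$ we have $hK\le K^{-\alpha}$. So on $[t,t+h]$,
$$\|u^K\|\le Z_K:=\|P_Ku(t)\|+K^{-\alpha}b_K .$$
The spectrum of $u^K$ lies in $|\xi|\le K$. Differentiating its equation gives $\|\partial_t^ju^K\|\lesssim K^{j\beta}Z_K$ for $j\le M$. Taylor's formula and the vanishing moments then give $\|\varphi_hu^K(t)\|\lesssim(hK^\beta)^MZ_K$. ∎

The next lemma replaces the classical energy estimate.

**Lemma 6.** *There is $N_0$, depending only on $m$, such that the following holds. Let (11) hold on $[0,T]$, and let $N\ge N_0$ and $h=h_N<T$. On $[0,T-h]$ put*
$$z=\psi_hu,\qquad\tilde z=\psi_h'u,\qquad F=\psi_hf,\qquad\tilde F=\psi'_hf .$$
*Then*
$$\begin{aligned}\sup_{[0,T]}\|P_Nu\|^2\lesssim{}&\|z(0)\|^2+\|\tilde z(0)\|^2+N^{-2\alpha}\big([\![F]\!]^2+[\![P_Nf]\!]^2\big)+N^{-\alpha}[\![z]\!]\big([\![z]\!]+[\![F]\!]\big)\\&+N\int_0^{T-h}\big|\langle\tilde F,z\rangle-\langle F,\tilde z\rangle\big|\,dt .\end{aligned}$$

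*Proof.* The functions $z$ and $F$ are smooth in $t$ with values in $L^2$. Put $\zeta=Lz+F$. By (11), $\zeta_x=-z_t=h^{-1}\tilde z$. Since $m$ is locally bounded, $\zeta$ is smooth in $t$ with values in $H^1$. Hence $Lz$ is smooth in $t$ with values in $L^2$.

Let $\mathcal E=\langle\zeta,z\rangle$. We have $\langle\zeta,z_t\rangle=-\langle\zeta,\zeta_x\rangle=0$. Using this and the symmetry of $L$,
$$\mathcal E'=\langle\zeta_t,z\rangle-\langle\zeta,z_t\rangle=\langle F_t,z\rangle-\langle F,z_t\rangle=-N^{1+\alpha}\big(\langle\tilde F,z\rangle-\langle F,\tilde z\rangle\big).$$
To bound $\mathcal E(0)$, use
$$\|\zeta\|\le\|P_{\le N}\zeta\|+N^{-1}\|\zeta_x\|\lesssim N^\alpha(\|z\|+\|\tilde z\|)+\|F\| .$$
In the other direction, ellipticity gives
$$N^\alpha\|P_Nz\|^2\lesssim|\mathcal E|+\|z\|^2+\|F\|\,\|z\| .$$
These three facts bound $\|P_Nz(t)\|^2$ by the right side of the lemma.

For $N\ge N_0$ and $N/2<|\xi|\le N$, (3) gives $|\hat\psi(h\omega(\xi))|\gtrsim1$. Lemma 5(a), applied to $P_Nu$, then gives
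$$\|P_Nu(t)\|\lesssim\|P_Nz(t)\|+N^{-\alpha}[\![P_Nf]\!]\qquad(0\le t\le T-h).$$
For $t\in[T-h,T]$, use (12) and $Nh=N^{-\alpha}$. ∎

## 5. Proof of Theorem B

We must prove Proposition 3 for $n\in H^r(\mathbb R)$ with $n(0)=0$. Put
$$\theta_*=\min(1,r-\tfrac32),\qquad\Gamma(\sigma)=\theta_*\min(\beta,\sigma-\tfrac12).$$
The function $n'$ is bounded and is Hölder continuous of every exponent $\theta<\theta_*$. Since $s>3/2$ and $\beta>1$, the assumptions (2) give
$$r+\alpha\ge s,\qquad\beta r\ge s+1,\qquad\Gamma(s)>1. \tag{14}$$

Let $u$ solve (1) or (8) on $[0,T]$, with $H^s$ norm at most $A$. The equation and Lemma 2(a) give $\|P_Ku_t\|\le CK^{\beta-s}$. Hence
$$\|P_K(u(t)-u(t'))\|\le CK^{-s}\min(1,K^\beta|t-t'|). \tag{15}$$

### 5.1 The difference estimate

By (15) and Bernstein's inequality, $u$ and $v$ are Hölder continuous in $t$ with values in $L^\infty$, with any exponent below $\min(1,(s-\frac12)/\beta)$. Since $\Gamma(s)>1$, there is $\delta\in(0,\alpha]$ such that the bounded coefficient $Q$ in (10) satisfies
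$$\|Q(t)-Q(t')\|_\infty\le CN^{-1-\delta}\qquad\text{for }|t-t'|\le h_N .$$
Put $Y=[\![w]\!]$ and, in this subsection only, $a_K=\|P_Kw(0)\|$. We apply Lemma 6 to $w$ with $f=Qw$.

All of $z,\tilde z,F,f$ have norm at most $CY$. Lemma 5(a) and (13) give
$$\|z(0)\|+\|\tilde z(0)\|\le C(a_N^\sharp+N^{-\alpha}Y).$$
Also $\|F-Qz\|+\|\tilde F-Q\tilde z\|\le CN^{-1-\delta}Y$. Since $\langle Q\tilde z,z\rangle=\langle Qz,\tilde z\rangle$,
$$\big|\langle\tilde F,z\rangle-\langle F,\tilde z\rangle\big|\le CN^{-1-\delta}Y^2 .$$
So $[\![P_Nw]\!]\le C(a_N^\sharp+N^{-\delta/2}Y)$ when $N\ge N_0$ and $h_N<T$.

For every $N$, (12) gives $[\![P_Nw]\!]\le a_N+CTNY$. This implies the previous bound when $N<N_0$ or $h_N\ge T$. Thus for all $N$,
$$[\![P_Nw]\!]\le Ca_N^\sharp+CY\min(TN,N^{-\delta/2}).$$
Take $\ell^2$ norms. For small $T$ the last term is absorbed, and $Y\le C\|w(0)\|$. This proves Proposition 3(ii).

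### 5.2 Time regularity, uniformly in $T$

By (14), $\theta_*>1/\beta$, so $\Gamma(\beta)>1/2$. Since also $\Gamma(s)>1$, we can fix $\sigma_0$ with
$$1<\sigma_0<\min(s,\beta),\qquad\Gamma(\sigma_0)>\tfrac12 .$$
For $\sigma\in[\sigma_0,s]$ put
$$\mu=\max(1,\sigma-\tfrac\alpha2),\qquad b_N=N^{-\mu}+N^{-r}c_N .$$
Slow variation of $c_N$ and (14) give
$$b_N\lesssim b_{2N},\qquad\sum_{K\ge N}b_K\lesssim b_N,\qquad N^{-\alpha}b_N\le N^{-\sigma-\alpha/2}+N^{-s}c_N. \tag{16}$$

**Lemma 7.** *Let $\sigma_0\le\sigma\le s$ and $U\in\mathcal A(CK^{-\sigma})$. For every test kernel $\varphi$ and every time interval $I$ of length $1$,*
$$\|R^\varphi_{h_N}U\|_{L^2(I\times\mathbb F)}\le\begin{cases}CN^{-\sigma-1/2}&\text{always},\\ CN^{-s-1}c_N&\text{if }\sigma=s.\end{cases} \tag{17}$$
*Moreover $[\![P_Nn(U)]\!]+[\![\varphi_{h_N}n(U)]\!]\le Cb_N$, and $n(U)\in\mathcal A(Cb)$.*

*Proof.* Write $U=\sum U_K$ as in the definition of $\mathcal A$. Bernstein's inequality gives $\|\partial_t^jU_K\|_\infty\le CK^{j\beta+1/2-\sigma}$.

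For each fixed $x$, apply Lemma 1 to $U(\cdot,x)$ on $J=I+[0,1]$, with $\Lambda=K^\beta$. Choose
$$\kappa<\min\big(1,(\sigma-\tfrac12)/\beta\big),\qquad\theta<\theta_*,\qquad\gamma=\kappa\theta,$$
and let $\sigma_1<\sigma/\beta$ play the role of $\sigma$ in that lemma. The $L^\infty$ hypothesis holds uniformly in $x$. The $L^2$ hypothesis holds with
$$B(x)^2=\sum_K\sum_{j\le d+1}K^{2\beta(\sigma_1-j)}\|\partial_t^jU_K(\cdot,x)\|^2_{L^2(J)},\qquad\int_{\mathbb F}B(x)^2dx\le C .$$
The bound in Lemma 1 is linear in $B$, so we can square it and integrate in $x$:
$$\|R^\varphi_{h_N}U\|_{L^2(I\times\mathbb F)}\le C\big(N^{-\beta(\sigma_1+\gamma)}+N^{-\beta r}c_N\big).$$
The exponent $\beta(\sigma_1+\gamma)$ can be taken arbitrarily close to $\sigma+\Gamma(\sigma)$. So (17) follows from $\Gamma(\sigma)>\frac12$ and (14).

Let $h=h_N$. The decomposition of $U$ gives
$$[\![\varphi_hU]\!]\le C\sum_K\min(1,K/N)^{\beta M}K^{-\sigma}\le CN^{-\sigma}.$$
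Using $h\partial_t\varphi_h=-\varphi_h'$, and then (17) for $\varphi$ and $\varphi'$, we get
$$\|\varphi_hn(U)(t)\|\le\frac1h\int_t^{t+h}\big(\|\varphi_hn(U)\|+\|\varphi_h'n(U)\|\big)\le C\big(N^{-\sigma}+h^{-1/2}N^{-\sigma-1/2}\big)\le CN^{\alpha/2-\sigma}.$$
Also, since $n$ is Lipschitz, $\int\varphi=0$ and $\sigma>1$,
$$\|\varphi_hn(U)(t)\|\le C\sup_{|t'-t|\le h}\|U(t')-U(t)\|\le C\sum_K\min(1,K/N)^\beta K^{-\sigma}\le CN^{-1}.$$
Hence $[\![\varphi_hn(U)]\!]\le CN^{-\mu}$.

Since $\mu<\sigma$, the functions $U(t)$ are bounded in $H^\mu$. Lemma 2(a) gives $[\![P_Nn(U)]\!]\le Cb_N$. Lemma 4 now gives $n(U)\in\mathcal A(Cb)$. ∎

**Lemma 8.** *Let $u$ solve (8) with $\sup_{[0,T]}\|u\|_{H^s}\le A$, where $T\le1$. Then $u|_{[0,T]}$ has an extension $U\in\mathcal A(CK^{-s})$, with $C$ independent of $T$ and $\Pi$.*

*Proof.* First extend $u$ by $u(0)$ for $t<0$ and by $u(T)$ for $t>T$. By (15), this extension has increments of norm at most $CN^{-\sigma_0}$ over times $h_N$. By Lemma 4 it lies in $\mathcal A(CK^{-\sigma_0})$.

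Suppose now that some extension $U$ lies in $\mathcal A(CK^{-\sigma})$, with $\sigma_0\le\sigma<s$. We construct one with exponent $\sigma'=\min(s,\sigma+\alpha/2)$. Finitely many such steps prove the lemma.

By Lemma 7, $\Pi n(U)=\sum f_K\in\mathcal A(Cb)$. Choose smooth cutoffs $\chi_K(t)$ that equal $1$ on $[0,T]$, are supported in $[-h_K,T+h_K]$, and satisfy $|\chi_K^{(j)}|\lesssim K^{j\beta}$. Then
$$f=\sum_K\chi_Kf_K\in\mathcal A(Cb),\qquad f=\Pi n(u)\ \text{ on }[0,T].$$
Let $V$ solve (11) on $\mathbb R$ with this $f$ and with $V(0)=u(0)$. Then $V=u$ on $[0,T]$.

Apply Duhamel's formula from the nearest point of $[0,T]$. Since $P_Nf_K=0$ for $K<N$, (16) gives
$$[\![P_NV]\!]\le CN^{-s}+CN\sum_{K\ge N}h_Kb_K\le C(N^{-s}+N^{-\alpha}b_N)\le CN^{-\sigma'} .$$
In particular $V\in C(\mathbb R;L^2)$. Lemma 5(b) and (16) give $[\![\varphi_{h_N}V]\!]\le CN^{-\sigma'}$. By Lemma 4, $V\in\mathcal A(CK^{-\sigma'})$. ∎

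### 5.3 The a priori estimate

Let $u$ be as in Proposition 3(i), and put $f=\Pi n(u)$. Apply Lemma 8, and then Lemma 7 with $\sigma=s$. We may assume $\delta_0\le\alpha/2$, so (16) gives $N^{-\alpha}b_N\le2N^{-s}c_N$. Therefore
$$N^{-\alpha}[\![P_Nf]\!]\le CN^{-s}c_N .$$
By (12), $y_N\le a_N+CTN^\beta c_N$. This proves (i) when $TN^\beta\le1$ or $N<N_0$.

For the remaining $N$ we use Lemma 6, with its notation. Lemma 7 gives $N^{-\alpha}[\![F]\!]\le CN^{-s}c_N$. Since $M>s+1$ and $c_N$ is slowly varying, Lemma 5(b) gives
$$N^s\big(\|z(0)\|+\|\tilde z(0)\|\big)\le C_0a_N^\sharp+Cc_N,\qquad N^s\big([\![z]\!]+[\![\tilde z]\!]\big)\le C_0y_N^\sharp+Cc_N .$$
Since $y_N^\sharp\le C$, we also have $N^{-\alpha}[\![z]\!]^2\le CN^{-2s}c_N^2$.

It remains to bound the integral in Lemma 6. We have $\Pi z=z$ and $\Pi\tilde z=\tilde z$, and the terms containing $n'(u)$ cancel:
$$\langle\tilde F,z\rangle-\langle F,\tilde z\rangle=\langle R_h^{\psi'}u,z\rangle-\langle R_h^\psi u,\tilde z\rangle .$$
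By (17) and Cauchy–Schwarz,
$$N\int_0^{T-h}\big|\langle\tilde F,z\rangle-\langle F,\tilde z\rangle\big|\,dt\le CN^{-2s}c_N(y_N^\sharp+c_N).$$
Lemma 6 now yields
$$y_N^2\le C_0(a_N^\sharp)^2+Cc_N(y_N^\sharp+c_N).$$
Hence $y_N\le C_0a_N^\sharp+\epsilon y_N^\sharp+C_\epsilon c_N$. Since $TN^\beta>1$, we have $e_N(T)=c_N$. This proves Proposition 3(i), and with it Theorem B. ∎

## 6. Necessity

*Proof of Theorem C.* If $n\notin H^{r_*}_{\rm loc}$, a partition of unity shows that there is $y_0$ such that $n$ is not in $H^{r_*}$ on any neighbourhood of $y_0$. Choose $u_0\in C_c^\infty(\mathbb F)$ with $u_0(0)=y_0$ and $u_0'(0)>0$. Suppose $u$ is an $H^s$-solution with this datum.

We have $s>\frac32$, and either $L=0$ or $s-\alpha>\frac12$. Weak continuity and Rellich's theorem therefore show that $u$, $u_x$ and $Lu$ are jointly continuous. Choose $t_0>0$ and small open intervals $\Omega\ni0$ and $V\ni y_0$ such that, for $0\le t\le t_0$, $u_x$ is bounded below on $\Omega$ by a fixed positive number and $\overline V\subset u(t,\Omega)$. Let $X(t,\cdot):V\to\Omega$ be the inverse of $u(t,\cdot)$. It is jointly continuous.

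We claim that, uniformly in $t$,
$$\|g\circ X(t,\cdot)\|_{H^\mu(V)}\le C\|g\|_{H^\mu(\Omega)}\qquad(0\le\mu\le s). \tag{18}$$
For $\mu=0$ and $\mu=1$ this is a change of variables, and interpolation gives $0\le\mu\le1$. For $\mu>1$, use $(g\circ X)'=(g'/u_x)\circ X$. The function $1/u_x$ is bounded in $H^{s-1}(\Omega)$, and $s-1>\frac12$, so it is a multiplier of $H^{\mu-1}(\Omega)$. Thus (18) for $\mu-1$ implies (18) for $\mu$, which proves the claim. Taking $g(x)=x$ shows that $X(t,\cdot)\in H^s(V)$.

Equation (1) says that the continuous form $u\,dx-(n(u)+Lu)\,dt$ is closed. So there is $\Phi\in C^1([0,t_0]\times\Omega)$ with
$$\Phi_x=u,\qquad\Phi_t=-n(u)-Lu .$$
The function $\Phi$ is strictly convex in $x$. Consider its Legendre transform
$$\Psi(t,y)=\max_{x\in\Omega}\big(xy-\Phi(t,x)\big)=yX(t,y)-\Phi(t,X(t,y)),\qquad y\in V .$$
We have $\Psi_y=X$, so $\Psi(t,\cdot)\in H^{s+1}(V)$.

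By maximality, $\Psi(t',y)-\Psi(t,y)$ lies between the values of $\Phi(t,x)-\Phi(t',x)$ at $x=X(t,y)$ and at $x=X(t',y)$. Hence $\Psi_t=-\Phi_t(t,X)=n(y)+(Lu)(t,X)$. Integrating in time,
$$t_0\,n(y)=\Psi(t_0,y)-\Psi(0,y)-\int_0^{t_0}(Lu)(t,X(t,y))\,dt .$$
If $m=0$, the right side is in $H^{s+1}(V)$. In the other case, (18) with $\mu=s-\alpha$ shows that it is in $H^{s-\alpha}(V)$. Both conclusions contradict the choice of $y_0$. ∎

*Proof of Corollary D.* Part 1 follows from Theorems A and C.

In part 2, the assumptions on $s$ ensure that $r=s-\alpha$ satisfies (2). So Theorems B and C apply.

In part 3, $n\in H^r_{\rm loc}$ exactly when $r<p+\frac12$. Theorem C gives nonexistence for $s\ge p+\alpha+\frac12$. For $s<p+\alpha+\frac12$, it suffices to check that $r=p+\frac12$ satisfies all three inequalities in (2) strictly. The first is clear. The third follows from $(p-1)(1+\alpha)>1$ and $(p-1)(s-\frac12)>1$. For the second, $\alpha\ge1$ gives
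$$\alpha\big(p-\tfrac12\big)>\frac\alpha2+\frac\alpha{1+\alpha}\ge1,$$
and hence $s+1<p+\alpha+\frac32<(1+\alpha)(p+\frac12)$. ∎
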